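# A proof of regular and chaotic blue sky catastrophes in double-diffusive convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The blue sky catastrophe is proved to occur in the Boussinesq equations for a binary mixture in a rectangular cavity with rigid, impermeable walls. The fluid is driven only by a steady wall temperature, and the bifurcation parameter is the Rayleigh number. The result holds in all sufficiently tall cavities, for suitable temperature profiles, whenever the product of the Prandtl and Lewis numbers is at most 0.19. Depending on the profile, the catastrophe destroys a single stable orbit or a chaotic attractor. In the second case period doublings, strange attractors and periodic windows recur infinitely often before the catastrophe.

---

Global bifurcations in fluids are usually identified by comparing simulations or experiments with scenarios established for ordinary differential equations. Proofs of complex dynamics for the fluid equations themselves are scarce. Vakulenko [1] realized all structurally stable dynamics in Boussinesq convection, using a volume heat source, a perturbation of gravity and an adjustable viscosity. Cadiot [2] gave a computer-assisted proof of a homoclinic tangle in a Navier–Stokes flow with a body force. Both results force the bulk of the fluid, and neither describes the destruction of an attractor.

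In this letter we prove that a blue sky catastrophe [BSC] takes place in convection driven from the walls. In a BSC a stable periodic orbit disappears as its period and length diverge, although it stays bounded and away from equilibria. Turaev and Shilnikov showed that this can happen in codimension one [3,4]. A saddle-node cycle $L$ appears, and its unstable manifold is squeezed into a thin tube that winds back onto $L$, forming a French horn. Examples are known in polynomial and slow-fast systems [5], and there are variants with hyperbolic attractors [4,6]. To our knowledge no proof was available for the equations of a fluid.

Meca, Mercader, Batiste and Ramírez-Piscina [7] found a chaotic BSC numerically in a laterally heated binary mixture with $\sigma=0.00715$ and $\tau=0.03$. Their identification rests on the shape of the attractor and on a fit of the time between spikes. The cycle $L$ was not computed, and a boundary crisis remained a possible alternative. We keep their equations, their type of boundary conditions and their fluid, and we construct $L$, its unstable manifold and the return map. The price is that our cavity is tall and its wall temperature is not linear.

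Consider the cavity $0<x<1$, $0<z<1/\Gamma$, with the width as unit of length. Let $h(x,z)$ be the harmonic extension of the wall temperature. The equations are

$$\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u=-\nabla P+\sigma\nabla^2\mathbf u+\sigma Ra\,[(1+S)h+\theta+SC]\,\hat{\mathbf z},\tag{1}$$

$$\partial_t\theta+\mathbf u\cdot\nabla\theta=-\mathbf u\cdot\nabla h+\nabla^2\theta,\tag{2}$$

$$\partial_tC+\mathbf u\cdot\nabla C=-\mathbf u\cdot\nabla h+\tau\nabla^2(C-\theta),\qquad\nabla\cdot\mathbf u=0,\tag{3}$$

$$\mathbf u=\theta=\mathbf n\cdot\nabla(C-\theta)=0\quad\text{on the walls.}\tag{4}$$

Here $\theta$ and $C$ are the deviations of temperature and scaled concentration from $h$. The parameters $\sigma$, $\tau$, $Ra$ and $S$ are the Prandtl, Lewis and Rayleigh numbers and the separation ratio. The total amount of solute is fixed. Ref. [7] treats $S=-1$, $\Gamma=2$ and $h$ linear in $x$.

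**Theorem.** *Let $S=-1$ and $\sigma\tau\le0.19$. For every sufficiently small $\Gamma$, and for each of the cases (i) and (ii) below, there are a harmonic polynomial $h$ and a value $Ra_c$ with the following properties.*

*At $Ra_c$, Eqs. (1)–(4) have a saddle-node cycle $L$ whose whole unstable manifold returns to $L$ as a French horn. The horn has a trapping neighborhood $\mathcal U$ without steady solutions. For $Ra$ slightly above $Ra_c$, every solution in $\mathcal U$ tends to one of the two cycles into which $L$ splits. For $Ra$ slightly below $Ra_c$, the solutions on the attractor in $\mathcal U$ wind near $L$ between excursions (spikes) separated by times*

$$T=\frac{T_0}{\sqrt{Ra_c-Ra}}+O(1),\qquad T_0>0.\tag{5}$$

*(i) Regular case. For all such $Ra$ the attractor is one stable periodic orbit, whose period and length diverge at $Ra_c$.*

*(ii) Chaotic case. For all such $Ra$ the attractor contains a horseshoe. There are intervals of $Ra$ accumulating at $Ra_c$, each containing a period doubling of a stable orbit and a set of positive measure with Hénon-like strange attractors. The values of $Ra$ with a stable periodic orbit have positive lower density at $Ra_c$.*

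*These conclusions persist, with a shifted $Ra_c$, under small changes of $S$, $\sigma$, $\tau$ and $h$.*

The proof approximates the flow on an attracting manifold by a four-dimensional system, exhibits a horn in that system, and uses the persistence of horns. Approximations of vector fields are in $C^n$ on compact sets, parameter included, with $n$ fixed as large as needed. The idea of shaping a center manifold through spatial inhomogeneities is that of Poláčik [8] and Vakulenko [1].

We begin with a long-wave reduction, of the kind derived asymptotically for tall slots in Ref. [9]. Let $b\approx500.56$ be the lowest eigenvalue of $d^4/dx^4$ on $(0,1)$ with clamped ends, and let $F>0$ be its eigenfunction. Let $\chi$ be the primitive of $bF$ with zero mean. About $x=1/2$, $F$ is even and $\chi$ is odd. Put $R=\tau b$, $\Gamma=\varepsilon/5\pi$, $Z=\varepsilon z\in(0,5\pi)$, and

$$Ra\,h=Rz+\varepsilon k(x,Z),\qquad k\to k_0(Z)+k_1(Z)\,(x-\tfrac12)\ \text{ in }C^1\text{ as }\varepsilon\to0.\tag{6}$$

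Any smooth $k_0,k_1$ can be obtained with harmonic polynomials. It suffices to take $k=\operatorname{Re}P_0+\varepsilon^{-1}\operatorname{Im}P_1$, evaluated at $Z+i\varepsilon(x-\frac12)$, with real polynomials such that $P_0\to k_0$ and $P_1'\to k_1$ slowly enough. Multiplying $Ra$ by $1+c\varepsilon^2$ adds $cR$ to $k_0'$ in the limit.

Measure time in units of $\varepsilon^{-2}$, and write

$$\mathbf u=\varepsilon\mathbf v=\varepsilon(-\varepsilon\Psi_Z,\Psi_x),\qquad Ra\,\theta=\varepsilon\Theta,\qquad Ra\,(C-\theta)=\varepsilon H.$$

Split $\Theta=R\Delta^{-1}\Psi_x+\vartheta$, where $\Delta=\partial_x^2+\varepsilon^2\partial_Z^2$ has Dirichlet conditions. The mean of $H$ affects nothing else and is dropped. For $U=(\mathbf v,H,\vartheta)$ and test fields $\tilde U$, the problem becomes

$$\mathcal M(\partial_tU,\tilde U)+\mathcal A(U,\tilde U)+\mathcal N(U,\tilde U)=0.\tag{7}$$

With $L^2$ products and norms, and $\{\Psi,f\}=\Psi_xf_Z-\Psi_Zf_x$, we have

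$$\mathcal M(U,\tilde U)=\tfrac R\sigma\langle\mathbf v,\tilde{\mathbf v}\rangle+\langle H+\Theta,\tilde H\rangle+\langle\Theta,\tilde\vartheta\rangle,$$

$$\mathcal N(U,\tilde U)=\tfrac R\sigma\langle\{\Psi,\mathbf v\},\tilde{\mathbf v}\rangle+\langle\{\Psi,H+\Theta+k\},\tilde H\rangle+\langle\{\Psi,\Theta+k\},\tilde\vartheta\rangle.$$

The form $\mathcal A$ is symmetric, because the momentum equation has been multiplied by $R$. Completing a square gives

$$\begin{aligned}\mathcal A(U,U)={}&\varepsilon^{-2}\big[\tau|H_x-b\Psi|^2+R(|\Psi_{xx}|^2-b|\Psi|^2)+|\vartheta_x|^2\big]\\&+\tau|H_Z|^2+2R|\Psi_{xZ}|^2+\varepsilon^2R|\Psi_{ZZ}|^2+|\vartheta_Z|^2\ \ge0.\end{aligned}$$

Set $|U|^2=\frac R\sigma|\mathbf v|^2+|H|^2+|\vartheta|^2$, and define the energy norm by $\|U\|^2=|U|^2+\mathcal A(U,U)$. Three properties hold uniformly in $\varepsilon$.

First, $|\Theta-\vartheta|\le R|\Psi_x|/\pi^2$. This gives $\operatorname{Re}\mathcal M(U,U)\ge\frac12(1-\sqrt{\sigma\tau b}/\pi^2)|U|^2$. The constant is positive for $\sigma\tau\le0.19$, and this is our only use of that hypothesis.

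Second, $\|U\|$ controls the $H^1$ norms of $\mathbf v$, $H$, $\vartheta$ and $\Theta$ (for $\Theta$, expand in sines of $Z$). The fields and their $x$ derivatives lie within $O(\varepsilon\|U\|)$, in $L^2$, of the subspace

$$\Psi=A(Z)F(x),\qquad H=B(Z)+A(Z)\chi(x),\qquad\vartheta=0.\tag{8}$$

Third, every term of $\mathcal N$ satisfies

$$\begin{aligned}|\langle\{\Psi,f\},\tilde f\rangle|&\le\|\Psi_x\|_{L^4}|f_Z|\,\|\tilde f\|_{L^4}+\|\Psi_Z\|_{L^2_ZL^\infty_x}|f_x|\,\|\tilde f\|_{L^\infty_ZL^2_x}\\&\le c\,\|U\|\,\|f\|_{H^1}\,|\tilde U|^{1/2}\|\tilde U\|^{1/2}.\end{aligned}\tag{9}$$

Thus, as $\varepsilon\to0$, a sequence bounded in energy has a subsequence converging in $L^2$ to a field (8), with $A\in H_0^1$ and $B\in H^1$. The forms $\mathcal M$ and $\mathcal N$ pass to the limit in all their arguments at once. Indeed, each product in (9) contains one $Z$ derivative, which converges weakly, while the other factors converge strongly in the norms displayed. Test fields (8) with smooth compactly supported $A$ annihilate the $\varepsilon^{-2}$ part of $\mathcal A$. The limit of (7) is therefore its restriction to (8), with the $\Psi_{ZZ}$ term omitted:

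$$MA_t=DA''+n_0(B'+k_0')A,\qquad B_t=\tau B''+(n_1A^2+n_2k_1A)'.$$

The other quadratic terms vanish by parity in $x$. The first property gives $M>0$. The remaining constants are also positive:

$$D=\tau|\chi|^2+2R|F'|^2,\quad n_0=b|F|^2,\quad n_1=n_0+|\theta_0'|^2/R,\quad n_2=\textstyle\int F\,dx,$$

where $\theta_0''=RF'$ and $\theta_0(0)=\theta_0(1)=0$. Setting $g=-n_0B'/D$ and rescaling $A$ and $t$, we obtain

$$A_t=A''+(r+\mu-g)A,\qquad g_t=d\,(g-aA-A^2)'',\tag{10}$$

with $A=g=0$ at the ends and $d=\tau M/D$. The functions $r(Z)\propto k_0'$ and $a(Z)\propto k_1$ are free. The parameter $\mu$ is a positive multiple of the increment of $Ra$.

We choose a steady solution of (10) first and deduce the heating from it. Divide the cavity into five cells $I_j=((j-1)\pi,j\pi)$. The core of a cell consists of its points at distance more than $1/2$ from its ends, and a gap is the interval between two adjacent cores.

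Start from $\sqrt{w_j}\,|\sin Z|$ on $I_j$, with constants $w_j>0$. Smooth each of the four interior corners by convolution with a narrow even bump $m_0\ge0$, normalized by $\int m_0\cos Z\,dZ=1$. The resulting $A_0$ is positive inside the cavity and unchanged away from the nodes. It satisfies $A_0''=(V-1)A_0$ with $V\ge0$. Put $\rho=A_0^2$. As a bump narrows, the integrals of $V$ and of $1/\rho$ over its gap diverge. We fix the widths by

$$\int_{\text{gap }j}\frac{dZ}{\rho}=\frac1{\delta e_j},$$

where the $e_j>0$ are given and $\delta$ is small.

On each cell take a smooth $p_j$ close to 1, with $p_j'$ supported in the core, and a smooth $s_j$ supported in the core. Define

$$s=\frac{(\rho p_j')'}{\rho p_j}+\delta s_j\ \text{ on }I_j,\qquad a=\frac s{A_0}-2A_0,\qquad g_0=s-\rho,\qquad r=g_0+1-V.$$

Then $(A_0,g_0)$ is steady for $\mu=0$. It describes a column of five rolls turning in the same sense. With $A=A_0(1+y)$ and $g=g_0+\gamma$, Eq. (10) reads

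$$\rho y_t=(\rho y')'+\rho(\mu-\gamma)(1+y),\qquad\gamma_t=d\,(\gamma-sy-\rho y^2)''.\tag{11}$$

In the limit $\delta=0$ the amplitude $A$ vanishes at the nodes, and the cells interact only through $\gamma$. The linearization of (11) then does not involve the $w_j$. It has five null vectors, given by $y=p_j$, $\gamma=sp_j$ on $I_j$ and zero elsewhere. If all $p_j=1$ it is triangular, with a fivefold eigenvalue zero and further eigenvalues $1-l^2$ ($l\ge2$) and $-dl^2/25$ ($l\ge1$). For $p_j$ close to 1, the rest of the spectrum therefore stays in the left half-plane.

We now show that the full problem (7) has a five-dimensional center manifold near this state, with bounds uniform in small $\delta$ and in $\varepsilon\le\varepsilon(\delta)$. The only coefficient that is unbounded as $\delta\to0$ is $V$, which enters through $k_0'$. On (8) it contributes a positive multiple of $\int VA\tilde A\,dZ$. We move this form from $\mathcal N$ to $\mathcal A$, defining $A$ in general by projecting $\Psi$ on $F$.

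What remains of $V$ in $\mathcal N$ vanishes when both $U$ and $\tilde U$ lie in (8). The $L^2$ distance of any $U$ from (8) is at most $c\min(|U|,\varepsilon\|U\|)$. Hence this remainder is bounded by $c(\delta)\varepsilon^{1/2}\|U\|\,|\tilde U|^{1/2}\|\tilde U\|^{1/2}$, and (9) is uniform once $\varepsilon(\delta)$ is small. The passage to the limit now applies also to sequences with $\delta\to0$ and $\varepsilon\le\varepsilon(\delta)$. Along these, the added form forces $A$ to vanish at the nodes.

To lift the steady solution, take $U_1$ in (8), with $A_0$ cut off smoothly in end layers that shrink slowly with $\varepsilon$. Let $U_0$ solve

$$\mathcal A(U_0,\tilde U)+(U_0-U_1,\tilde U)=-\mathcal N(U_1,\tilde U),$$

where $(\cdot,\cdot)$ is the product associated with $|U|$. Testing with $U_0-U_1$ and passing to the limit gives $\|U_0-U_1\|\to0$ at fixed $\delta$. So $U_0$ is steady up to a residual that tends to zero with $\varepsilon$.

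Linearize at $U_0$. By the first property and the symmetry of $\mathcal A$,

$$|\mathcal A(U,U)+\lambda\mathcal M(U,U)|\ge c\,\big(\mathcal A(U,U)+|\lambda||U|^2\big)$$

for $\lambda$ in a sector wider than a half-plane. For large $\lambda$ in this sector, (9) lets us absorb the linear terms of $\mathcal N$. The resolvent then maps functionals bounded by $|\tilde U|^{1/2}\|\tilde U\|^{1/2}$ into the energy space, with norm $O(|\lambda|^{-1/4})$.

On compact sets of $\lambda$ that avoid the spectrum of the limit problem, the resolvents are uniformly bounded, since normalized counterexamples would converge to an eigenfunction. By compactness they converge in $L^2$ operator norm. Hence exactly five eigenvalues tend to zero, and their spectral projection converges. On its complement, the semigroup maps the above functionals into the energy space with norm at most $ct^{-3/4}e^{-t/c}$.

These are the estimates required by the Lyapunov–Perron construction [10]. It gives an invariant $C^{n+1}$ graph over the five modes and $\mu$, of uniform size and norm. Solutions that stay nearby are exponentially asymptotic to solutions on the graph. At fixed $\delta$, every sequence $\varepsilon\to0$ has a subsequence along which the graphs (with values in $L^2$) and their vector fields converge in $C^n$. The limit is an invariant manifold of (11) with the same bounds. It passes through the steady solution and is tangent there to the five modes.

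The flow on any such limit manifold follows from an exact identity. Let $G$ be the Dirichlet inverse of $-d\,\partial_Z^2$ on $(0,5\pi)$. Extend $p_i$ to a continuous function $Y_i$ that vanishes on the other cores and solves $(\rho Y_i')'=0$ in the gaps. It is constant next to the top and bottom walls. Equation (11) gives $\gamma=sy+\rho y^2-G\gamma_t$, and therefore

$$\frac d{dt}\int\rho Y_i(y-G\gamma)=-\int\rho(y'Y_i'+syY_i)-\int\rho Y_i(\rho y^2+\gamma y)+\mu\int\rho Y_i(1+y).\tag{12}$$

The first integral on the right has an exact factor $\delta$. The core contributes $\delta\int\rho s_ip_iy$. Each adjacent gap $j$ contributes $\delta e_jp_i$ times the value of $y$ at its near end minus the value at its far end.

We use the five integrals on the left of (12) as coordinates. Scale them by $\delta$, scale $\mu$ by $\delta^2$, and scale time by $\delta^{-1}$. On the manifold, $(y,\gamma)/\delta$ tends to a combination of the null vectors, with coefficients $x_j$. The uniform $C^{n+1}$ bounds make the convergence of the vector field hold in $C^n$. The limit is

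$$\dot x_i-\sum_jC_{ij}\dot x_j=\sum_jT_{ij}x_j+c_ix_i^2+[1]_i\,\mu,\tag{13}$$

where

$$[f]_i=\frac{\int_{I_i}\rho p_if}{\int_{I_i}\rho p_i^2},\qquad C_{ij}=[G(sp_j\mathbf 1_{I_j})]_i,\qquad c_i=[2p_i'^2-\rho p_i^2]_i.$$

The formula for $c_i$ uses $\int\rho sp_i^3=-2\int\rho p_ip_i'^2$. The matrix $T$ is tridiagonal, and its diagonal can be chosen freely through the $s_i$. For neighboring cells, $T_{ij}=e\,p_ip_j/\int_{I_i}\rho p_i^2$, with $e$, $p_i$ and $p_j$ taken at their common gap.

Next we make cells 3 and 4 linear, and let them alone act through $G$. Write $p_j=1+\eta_jq_j$, so that $sp_j=\eta_j\Sigma_j$ with $\Sigma_j=q_j''+2q_j'\cot Z$. Here $\Sigma_j$ can be any smooth function supported in the core and orthogonal to $\sin^2Z$. Below $I_j$ the function $G\Sigma_j$ is a multiple of $Z$, and above $I_j$ it is a multiple of $5\pi-Z$. The two multiples can be prescribed independently, because $1$, $Z$ and $\sin^2Z$ are linearly independent on the core.

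For a small $\eta$ and a fixed large $W$, choose

$$\begin{aligned}&\eta_j=\eta,&&w_j=W\eta^2,&&x_j=\eta^{-2}X_j&&(j=1,2,5),\\&\eta_j=\eta^3,&&w_j=\eta^9,&&x_j=\eta^{-5}X_j&&(j=3,4),\end{aligned}$$

and scale $\mu$ by $\eta^{-2}$. Fix the four $e_j$ by $T_{12}=\Lambda$, $T_{32}=T_{45}=\eta^{-3}$ and $T_{34}=\eta$. The coefficients then behave as follows when $\eta\to0$.

- For $j=1,2,5$, $c_j/\eta^2$ tends to $\frac4\pi\int q_j'^2\sin^2Z\,dZ-\frac34W$, which can be given any value above $-\frac34W$.
- For $j=3,4$, $c_j=O(\eta^6)$, so the quadratic terms disappear.
- We have $T_{21}\to\Lambda$, while $T_{23}$ and $T_{54}$ are $O(\eta^4)$ and disappear, as do $T_{34}$ and $T_{43}$.
- The only $C_{ij}$ that survive have $j=3,4$ and $i=1,2,5$.

The mean heights of cells 1 and 2 are in the ratio $1:3$. Taking $G\Sigma_4=0$ below $I_4$, we can thus obtain the limit

$$\begin{aligned}\dot X_1&=\Lambda(X_2-X_1)+(\sqrt\Lambda-1)X_1^2+\tfrac12m\dot X_3+\mu,\\\dot X_2&=\Lambda(X_1-X_2)-(\sqrt\Lambda+1)X_2^2+\tfrac32m\dot X_3+\mu,\\\dot X_3&=X_2+KX_3,\\\dot X_4&=X_5+K'X_4,\\\dot X_5&=\alpha X_5-X_5^2+m'\dot X_4+m''\dot X_3+\mu,\end{aligned}\tag{14}$$

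with $\Lambda>0$ and all the other constants arbitrary.

The three lower rolls will produce the spikes. Put $X=(X_1+X_2)/2$ and $E=\sqrt\Lambda\,(X_1-X_2)$. For large $\Lambda$,

$$\Lambda^{-1}\dot E=2(X^2-E)+O(\Lambda^{-1/2}),\qquad\dot X=XE-X^2+m\dot X_3+\mu+O(\Lambda^{-1}).$$

By Fenichel's theorem [11] there is an attracting slow manifold near $E=X^2$, on which the field converges as $\Lambda\to\infty$. In the limit we eliminate $X_3$, which is possible when $mK\ne0$, and find

$$\ddot X+(\zeta+2X-3X^2)\dot X+K(X^3-X^2+\mu)=0,\qquad\zeta=-K-m.\tag{15}$$

For $K,\zeta>0$ the origin is a nondegenerate saddle-node at $\mu=0$. Its center flow is $\zeta\dot X\simeq K(X^2-\mu)$.

Saddle-node loops are familiar in cubic Liénard equations [12], and here one is easily located. Let $\mu=0$, $\zeta\in[\frac13,1]$, and let $K$ be large. In $X>0$, both the outgoing separatrix and the incoming strong stable separatrix are graphs $\dot X=\sqrt K\,v(X)$ with

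$$\frac{v^2}2=\frac{X^3}3-\frac{X^4}4-K^{-1/2}\int_0^X(\zeta+2X-3X^2)\,v\,dX.$$

They meet the axis at points $X_u$ and $X_s$ near $4/3$. On both, $|v|$ tends to $v_0=X^{3/2}(\frac43-X)^{1/2}/\sqrt2$ as $K\to\infty$. With the weight $v_0$, the means of $X$ and $X^2$ are $5/6$ and $7/9$. The mean of $\zeta+2X-3X^2$ is therefore $\zeta-\frac23$. It follows that $X_u>X_s$ at $\zeta=\frac13$ and $X_u<X_s$ at $\zeta=1$.

Fix $K$, and take $\zeta$ slightly below the first zero of $X_u-X_s$. The outgoing separatrix then passes just outside the strong stable one and enters the node sector. It returns to the origin along the center direction. On this loop $X=O(1/|t|)$ and $\dot X=O(t^{-2})$. The signal

$$Q(t)=\dot X_3=(\dot X-X^3+X^2)/m$$

is thus integrable and not identically zero. We fix a frequency $\omega>0$ at which $\hat Q=\int Qe^{-i\omega t}dt\ne0$.

The two upper rolls will produce the windings. Take $K'>0$, $\alpha K'=\omega^2$ and $\alpha+K'+m'=2\nu$. For $m''=\mu=0$, the last two equations of (14) give

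$$\ddot X_5+\omega^2X_5=2\nu\dot X_5-2X_5\dot X_5+K'X_5^2.$$

For a right-hand side $a_1X_5^2+a_2X_5\dot X_5$, the Hopf normal form has cubic growth coefficient $a_1a_2/8\omega^2$ and frequency correction $-(10a_1^2+a_2^2\omega^2)/24\omega^3$. The bifurcation at $\nu=0$ is therefore supercritical. The ratio of the two coefficients is

$$\beta=\frac{5K'^2+2\omega^2}{3K'\omega},$$

which can be made arbitrarily large.

Now take $\nu>0$ small and $m''$ proportional to $\sqrt\nu$. In normal form coordinates scaled by $\sqrt\nu$, the oscillator driven by the loop obeys

$$\dot\xi=(i\omega+\nu)\xi-\nu(1+i\beta)|\xi|^2\xi+c_*Q(t)+O(\nu^{3/2})+O(\nu^{1/2})\,Q(t)\tag{16}$$

on any fixed disc. The complex constant $c_*$ is a nonzero multiple of $m''/\sqrt\nu$, because the critical left eigenvector has a nonzero $X_5$ component. Hence $\kappa=|c_*\hat Q|$ is at our disposal, and we take $\kappa>1$. The saddle-node of (15), combined with the stable cycle of the unforced Eq. (16), is a nondegenerate saddle-node cycle $L$ of the four-dimensional system.

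To identify the catastrophe we use the description of Shilnikov and Turaev [4]. Suppose that a family of flows has at $\mu=0$ a nondegenerate saddle-node cycle $L$, with its other multipliers inside the unit circle. Suppose also that all orbits of its unstable manifold return to $L$ from the node side, off the strong stable manifold. On the side of $\mu$ without cycles, the return map to a solid torus transverse to the unstable manifold is

$$\bar\phi=\Phi(\mu)+f(\phi,\mathbf y)+o(1),\qquad\bar{\mathbf y}=o(1),\qquad\Phi\sim\text{const}\,|\mu|^{-1/2}.\tag{17}$$

The circle map $f(\phi)=f(\phi,0)$ is called the essential map. The French horn is the case of degree zero. The hypotheses persist under perturbation of the family, at a shifted parameter value.

We need two refinements of (17). The errors are small with their derivatives in $(\phi,\mathbf y,\Phi)$, and $f$ depends continuously on the family. Both follow as in Ref. [13]. After factoring out the strong stable foliation, the Poincaré map of $L$ is $u\mapsto u+|\mu|+u^2+\cdots$. To any finite order in $|u|+|\mu|^{1/2}$, it is the time-one map of a smooth field $\varpi(u,\mu)$. In the coordinate $\int du/\varpi$ it is the unit translation plus an error. This error and its derivatives, in that coordinate and in $\Phi=2\pi\int_{\rm passage}du/\varpi$, are bounded by a high power of $|u|+|\mu|^{1/2}$.

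The errors accumulated in $|u|<u_0$ are thus $O(u_0)$ for small $\mu$, uniformly in the family. The rest of the passage takes a bounded number of steps, and the transverse contraction is exponential in $\Phi$. This proves both refinements, with the loss of finitely many derivatives. Summing the flight times gives (5), since the terms odd in $u$ contribute only $O(1)$.

In our system, the unstable manifold of $L$ consists of the loop together with the solutions of (16) that lie on the cycle at $t=-\infty$. Two of these with a phase difference $\Delta\phi$ cross a section of $L$ with a lag of $\Delta\phi/2\pi$ periods. Up to a shift and orientation, the essential map is therefore the map from the incoming to the outgoing asymptotic phase.

Without forcing and remainders, the phase $\arg\xi-\beta\ln|\xi|$ advances uniformly in (16). In a rotating frame, the unforced time-$1/\nu$ map differs by $O(\sqrt\nu)$ in $C^n$ from a fixed map with a normally hyperbolic attracting circle. So its asymptotic phase converges to $\arg\xi-\beta\ln|\xi|$. On compact sets away from $\xi=0$, the unforced flow maps also have $C^n$ bounds uniform in $t\ge0$ and in $\nu$.

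By variation of constants, the forcing at times $|t|>t_0$ changes the phases and their derivatives by $O(\int_{|t|>t_0}|Q|)$, uniformly in $\nu$. On $|t|\le t_0$, Eq. (16) becomes linear as $\nu\to0$. Letting first $\nu\to0$ and then $t_0\to\infty$, we see that the spike sends $\xi e^{-i\omega t}=e^{i\phi}$ to $e^{i\phi}+c_*\hat Q$. Since $\kappa>1$, this point is never zero, and every orbit returns to $L$. It does so off the strong stable manifold, because the loop arrives along the center direction. After shifting the phases, the essential map converges with its derivatives to

$$f(\phi)=\operatorname{Im}\Big[(1-i\beta)\log\big(1+\kappa^{-1}e^{i\phi}\big)\Big].\tag{18}$$

This map has degree zero, so the unstable manifold is a French horn. Degree-zero resetting of an oscillator by a pulse goes back to Winfree [14], and the role of the shear $\beta$ in producing chaos was analyzed by Wang and Young [15]. A related geometry occurs in the saddle-node Hopf bifurcation with global reinjection [16].

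We can now fix the constants. After $K$, $\zeta$, $\omega$, $\beta$ and $\kappa$, we choose in turn $\nu$, $\Lambda^{-1}$, $\eta$ and $\delta$ small. Each step perturbs the vector field arbitrarily little, and the passage to (14) adds only a strongly contracting direction. For all sufficiently small $\varepsilon$, Eqs. (1)–(4) then have a horn on an attracting manifold, with an essential map as close to (18) as we wish.

Steady solutions near this manifold must lie on it, and the vector field does not vanish on the horn. So a small trapping neighborhood $\mathcal U$ contains none. For $Ra>Ra_c$ the two cycles born from $L$ block the passage, and every solution in $\mathcal U$ tends to one of them. For $Ra<Ra_c$ the dynamics is given by (17).

For the regular case take $\kappa>1+\sqrt{1+\beta^2}$. Then $|f'|\le\sqrt{1+\beta^2}/(\kappa-1)<1$. After a rescaling of $\mathbf y$, the map (17) is a contraction for every $\Phi$. Its fixed point is the only attractor in $\mathcal U$. The corresponding orbit makes a number of turns near $L$ proportional to $(Ra_c-Ra)^{-1/2}$. This proves (i).

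For the chaotic case take $\kappa=2$ and $\beta$ large, so that $f/\beta$ is close to $-\ln|1+\frac12e^{i\phi}|$. There is then an arc on which $|f'|>3$ and whose lifted image is longer than $6\pi$. For every $\Phi$, two disjoint subarcs are stretched across that arc. Together with the contraction in $\mathbf y$, this gives a hyperbolic horseshoe for every $Ra$ slightly below $Ra_c$.

Moreover, $f$ has a critical point $\phi_c$ near $0$ with $f''(\phi_c)\simeq2\beta/9$, and its higher derivatives are $O(\beta)$. Put $u=-\frac12f''(\phi_c)(\phi-\phi_c)$ and rescale $\mathbf y$. On bounded sets, the map (17) becomes

$$\bar u=a_*-u^2+O(\beta^{-1})+o(1),\qquad\bar{\mathbf y}=o(1),\tag{19}$$

with derivatives. Here $a_*$ is an affine function of $\Phi$ modulo $2\pi$. Each time $\Phi$ increases by $2\pi$, $a_*$ sweeps the interval $[-1,3]$. In each sweep there is a stable fixed point for $|a_*|\le\frac18$, and it doubles its period near $a_*=\frac34$. The stable windows have a fixed width in $\Phi$, so they have positive lower density at $Ra_c$.

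For the strange attractors we use the theorem of Mora and Viana, in Viana's version for arbitrary dimension [17]. It applies to any family of diffeomorphisms sufficiently $C^n$-close, parameter included, to $(u,\mathbf y)\mapsto(1-a_*u^2,0)$. For a set of $a_*$ of positive measure near 2, such a family has an attractor containing a dense orbit with a positive Lyapunov exponent. Rescaling $u$ by $a_*$ puts (19) in this form in every sweep. This proves (ii).

The argument for periodic windows uses only a critical point of $f$, and every map of degree zero has one. If the attractor of Ref. [7] is a French horn, stable periodic orbits must therefore occur in infinitely many windows below its catastrophe. Equation (5) also shows that the relative scatter of the times between spikes is $O(\sqrt{Ra_c-Ra})$, even in the chaotic case. This agrees with the high reproducibility reported there.

Our result does not verify that particular computation. We have not treated $\Gamma=2$ with a linear wall temperature, nor the conjectured connection of $L$ to a symmetric branch. The oscillations constructed here are small and slow, and we have not estimated how tall the cavity must be.

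Finally, the special value $S=-1$ is only a convenience. At fixed $\Gamma$, small changes of $S$, $\sigma$, $\tau$ or $h$ are regular perturbations of (7). They change the center manifold and its vector field little in $C^n$. Both catastrophes therefore occur for an open set of mixtures and wall temperatures, which completes the proof of the theorem.

---

[1] S. Vakulenko, arXiv:1901.01254 (2019).

[2] M. Cadiot, arXiv:2612.09214 (2026).

[3] D. V. Turaev and L. P. Shilnikov, Dokl. Math. **51**, 404 (1995).

[4] L. P. Shilnikov and D. V. Turaev, Comput. Math. Appl. **34**, 173 (1997); Amer. Math. Soc. Transl. Ser. 2 **200**, 165 (2000).

[5] N. Gavrilov and A. Shilnikov, Amer. Math. Soc. Transl. Ser. 2 **200**, 99 (2000); A. Shilnikov, L. Shilnikov, and D. Turaev, Moscow Math. J. **5**, 269 (2005).

[6] S. P. Kuznetsov, Regul. Chaotic Dyn. **15**, 348 (2010); L. Shilnikov, A. Shilnikov, and D. Turaev, arXiv:1310.5233 (2013).

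[7] E. Meca, I. Mercader, O. Batiste, and L. Ramírez-Piscina, Phys. Rev. Lett. **92**, 234501 (2004).

[8] P. Poláčik, J. Differential Equations **89**, 244 (1991).

[9] C. Normand, J. Fluid Mech. **143**, 223 (1984); N. J. Balmforth and J. A. Biello, J. Fluid Mech. **375**, 203 (1998).

[10] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840 (Springer, 1981), Chap. 6.

[11] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[12] F. Dumortier, R. Roussarie, J. Sotomayor, and H. Żołądek, *Bifurcations of Planar Vector Fields*, Lecture Notes in Math. 1480 (Springer, 1991).

[13] L. J. Díaz, J. Rocha, and M. Viana, Invent. Math. **125**, 37 (1996).

[14] A. T. Winfree, *The Geometry of Biological Time* (Springer, 1980).

[15] Q. Wang and L.-S. Young, Commun. Math. Phys. **240**, 509 (2003).

[16] B. Krauskopf and B. E. Oldeman, Nonlinearity **19**, 2149 (2006).

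[17] L. Mora and M. Viana, Acta Math. **171**, 1 (1993); M. Viana, Bol. Soc. Brasil. Mat. **24**, 13 (1993).
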